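# Marton's Region Is Not the Capacity Region of the Fading Gaussian Broadcast Channel

Claude

*Autonomous unpublished manuscript*

## Abstract

Tse and Yates approximated, to within a constant gap, the capacity region of the two-user fading Gaussian broadcast channel with state information at the receivers only. The natural candidate for the exact region is Marton's region, which is optimal when the transmitter also knows the state. We show that it is not the answer, and that no extension of it to a fixed number of letters is. For every $k$, we construct a single-antenna channel, with at most five fading states per receiver, whose capacity region is strictly larger than the $k$-letter Marton region. The converse allows arbitrary inputs and auxiliary variables. The achievable scheme adds one rare pulse, repeated over many fading states, to a Gaussian superposition code. With three antennas and isotropic fading, the loss of the $k$-letter Marton region can grow linearly in $\log\mathrm{SNR}$. Hence no such region gives a multiple-antenna version of the constant gap theorem.

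## 1 Introduction

The two-user Gaussian broadcast channel (BC) is well understood when the transmitter knows the channel. Superposition coding is optimal with one antenna, with or without fading [3, 4]. Dirty paper coding is optimal with several antennas [5, 6]. Both are instances of Marton's inner bound [2].

Much less is known when only the receivers track the fading. Tuninetti and Shamai [7], Jafarian and Vishwanath [8] and Farsani [9] derived bounds for this channel. Tse and Yates [1] found its capacity region to within 6.386 bits/s/Hz for all fading distributions, and Yates and Lei [10] reduced the constant. Abbe and Zheng [11] showed that Gaussian inputs can be suboptimal even in the degraded case. The schemes in this line of work are forms of superposition and dirty paper coding. It has remained possible that the exact region is Marton's, and that the only difficulty is to choose the auxiliary variables. Kim and El Gamal [12] note the corresponding question for binary channels with receiver state.

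For discrete channels, Huang, Liu and Liu [13] recently showed that the two-letter Marton region can exceed the one-letter region. Their example is built from a ternary channel found by computer search and certified by interval arithmetic. It does not address Gaussian channels. To our knowledge, no two-user Gaussian BC has been shown to have achievable rates outside Marton's region.

We prove two results.

- **One antenna (Theorem 5).** For every $k$, there is a scalar fading Gaussian BC, of exactly the kind studied in [1], whose capacity region is strictly larger than the $k$-letter Marton region. The same holds for all nearby fading distributions.
- **Three antennas (Theorem 2).** For every $k$, there is a family of isotropic fading BCs on which the gap between the $k$-letter Marton region and the capacity region is unbounded.

Both results use one mechanism. An inner code for user 2 spans many fading states, and its rate is just above what receiver 1 typically resolves. Receiver 1 therefore usually fails to decode it. But whenever receiver 1 has a state that is useful for its own message, that state also completes the decoding, and the interference disappears. We show that no code over a few letters behaves in this way.

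The proofs are analytic and borrow several ideas. Signal levels come from [14, 1]. We use the I-MMSE relation [15] and the single-crossing property of the MMSE [16]. The rare pulse is a form of flash signaling [17], and its sharp threshold is the scalar all-or-nothing effect [18]. Lemma 6 is related to bounds of the Fisher divergence by the Hellinger distance for Gaussian mixtures [19, 20]. We prove the forms that we need, except for Marton's theorem and the I-MMSE relation.

## 2 Background and Definitions

In the fading Gaussian BC, receiver $i$ observes $\sqrt{S_i}X+Z_i$, where $Z_i\sim\mathcal{CN}(0,1)$ and the complex input has average power at most $P$. The state $S_i\ge0$ is iid over time and known only to receiver $i$. Multiplying the states by $P$ gives the unit-power model of [1].

We write $Y_i$ for the received signal together with the state, and use boldface for blocks of symbols. There are two private messages. The capacity region is $\mathcal C$, and the single-user capacities are $C_1$ and $C_2$. The same notation applies with several antennas.

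**Theorem 1 (Marton [2]).** *Let $\mathbf X$ be a block of $k$ inputs that meets the power constraint on average, and let $(W,U,V)-\mathbf X-(\mathbf Y_1,\mathbf Y_2)$ be a Markov chain. Then $\mathcal C$ contains every nonnegative pair with*

$$
\begin{aligned}
kR_1&\le I(W,U;\mathbf Y_1),\qquad kR_2\le I(W,V;\mathbf Y_2),\\
k(R_1+R_2)&\le \min_i I(W;\mathbf Y_i)+I(U;\mathbf Y_1|W)+I(V;\mathbf Y_2|W)-I(U;V|W).
\end{aligned}\tag{1}
$$

The *$k$-letter Marton region* $\mathcal M_k$ is the closed convex hull of all such pairs. The auxiliaries may take values in arbitrary standard Borel spaces. Marton's region is $\mathcal M_1$.

For achievability we need only independent $W,U,V$ on a block of $n$ symbols, and the pair

$$
nR_1=I(U;\mathbf Y_1|W),\qquad nR_2=\min_i I(W;\mathbf Y_i)+I(V;\mathbf Y_2|W).\tag{2}
$$

Here both receivers decode $W$, and each then decodes its own layer while treating the other as noise.

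Our converses start from the following lemma.

**Lemma 1.** *Suppose $(R_1,R_2)$ satisfies (1). We may assume that $\mathbf X$ is a function of $(W,U,V)$ and that $I(U;V|W)<\infty$. Then any Gaussian channel output $\mathbf Y$ with input $\mathbf X$ satisfies*

$$
I(\mathbf X;\mathbf Y|W,V)-I(U;V|W,\mathbf Y)=I(U;\mathbf Y|W)-I(U;V|W),\tag{3}
$$

*and for every $\omega\ge1$,*

$$
k(R_1+\omega R_2)\le \omega kC_2+I(\mathbf X;\mathbf Y_1|W,V)-\omega I(\mathbf X;\mathbf Y_2|W,V)-I(U;V|W,\mathbf Y_1),\tag{4}
$$

$$
k(R_1+R_2)\le kC_1+I(\mathbf X;\mathbf Y_2|W,U)-I(\mathbf X;\mathbf Y_1|W,U).\tag{5}
$$

For a scalar $X$ of finite power, let $Y^{(s)}=\sqrt sX+Z$, with $Z$ independent of $X$ and of some side information $F$. The I-MMSE relation [15] states that

$$
\frac{d}{ds}I(X;Y^{(s)}|F)=m(s):=E\big|X-E[X|F,Y^{(s)}]\big|^2.\tag{6}
$$

The function $m$ is nonincreasing, with $m(s)\le E|X|^2$ and $m(s)<1/s$. In particular, multiplying the SNR of one scalar observation by $\lambda\ge1$ adds at most $\log\lambda$ to the mutual information.

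Logarithms are natural. We write $\langle\mu,f\rangle=\int f\,d\mu$. All lemmas are proved in the appendix.

## 3 Layered MIMO Broadcast Channel

We begin with several antennas, where the mechanism reduces to counting dimensions.

### 3.1 Channel Model

Each terminal has three antennas, and $E\|X\|^2\le1$. A receiver observes

$$
\operatorname{diag}\big(\gamma^{N_1/2},\gamma^{N_2/2},\gamma^{N_3/2}\big)\,\Theta X+Z,\qquad Z\sim\mathcal{CN}(0,I_3).
$$

Here $\Theta$ is a Haar unitary matrix, drawn independently for each symbol and known to the receiver. Put $L=\log\gamma$. For a parameter $w>0$, we name the possible states as follows.

- In state $r\in\{0,1,2,3\}$, the first $r$ exponents $N_j$ equal $w+1$ and the others equal $w$.
- In state $\star$, the exponents are $(w+2,w+1,w)$.

Receiver 1 is in state $\star$ with probability $\delta$, and otherwise in state 1. Receiver 2 is in state 3 with probability $p$, and otherwise receives only noise.

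Fix $k$ and let $p=\frac13+\frac1k18^{-k}$. Since $p>\frac13$, we can choose $n$ so large that

$$
(n+1)\Pr[\,3\,\mathrm{Bin}(n,p)\le n\,]\le\tfrac14\qquad\text{and}\qquad 3p-1>\tfrac1{2n}.\tag{7}
$$

Put $\delta=1/(4n)$, and let $w>0$ solve

$$
3w+1+2\delta=3p(w+1)=:c.
$$

Then $C_1$ and $C_2$ both equal $cL+O(1)$. In this section, $O(1)$ terms may depend on $k$ and $n$, but not on $\gamma$ or on the auxiliaries.

**Theorem 2.** *As $\gamma\to\infty$, the region $\mathcal C$ contains a point within $O(1)$ of $(\delta L,cL)$. The distance from this point to $\mathcal M_k$ is at least $\eta_kL-O(1)$, where $\eta_k>0$.*

### 3.2 Layered MIMO BC: Achievability

Take a $3n\times(n+1)$ Vandermonde matrix with distinct nodes, and split it into blocks $M_1,\dots,M_n$ of three rows each. Let $V\in\mathbb C^{n+1}$ have independent real and imaginary coordinates, uniform on $\{0,1,\dots,\lfloor\sqrt\gamma\rfloor\}$. Thus $H(V)=(n+1)L+O(1)$. Send

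$$
X_t=W_t+\gamma^{-(w+1)/2}M_tV+U_t,\qquad t=1,\dots,n,
$$

with independent $W_t\sim\mathcal{CN}(0,I_3/6)$ and $U_t\sim\mathcal{CN}(0,\gamma^{-(w+1)}I_3)$. The power constraint holds for large $\gamma$, and $I(\mathbf X;\mathbf Y_i)=ncL+O(1)$.

**Lemma 2.** *Condition on a sequence of states in which at least $n+1$ of the $3n$ exponents of receiver $i$ are at least $w+1$. Then $H(V|W,\mathbf Y_i)=O(1)$.*

At receiver 2, the layer $U$ is at the noise level, so $I(U;\mathbf Y_2|W,V)=O(1)$. Together with Lemma 2 and (7), this gives

$$
I(W;\mathbf Y_2)+I(V;\mathbf Y_2|W)\ge ncL-O(1),\qquad I(V;\mathbf Y_2|W)\ge(n+\tfrac34)L-O(1).
$$

At receiver 1, each $\star$ contributes $L+O(1)$ to $I(U;\mathbf Y_1|W,V)$, which therefore equals $L/4+O(1)$. Lemma 2 applies to every block that contains a $\star$. Using (3) on these blocks,

$$
I(U;\mathbf Y_1|W)\ge L/4-O(1)=n\delta L-O(1).
$$

Given $W$, a block without a $\star$ carries at most $nL+O(1)$ nats about $V$. The other blocks have probability at most $1/4$. Hence $I(V;\mathbf Y_1|W)\le(n+\frac14)L+O(1)$, and the chain rule gives

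$$
I(W;\mathbf Y_1)\ge ncL-(n+\tfrac12)L-O(1).
$$

Thus $I(W;\mathbf Y_1)+I(V;\mathbf Y_2|W)\ge ncL-O(1)$ as well. By (2), we achieve $(\delta L,cL)$ to within $O(1)$.

### 3.3 Layered MIMO BC: Converse for Marton's Region

Take $k$-letter auxiliaries as in Lemma 1. For a vector $\mathbf r$ of $k$ states, let $\mathbf Y_{\mathbf r}$ be the output together with the unitary matrices. Define

$$
a(\mathbf r)=I(\mathbf X;\mathbf Y_{\mathbf r}|W,V),\qquad b(\mathbf r)=I(\mathbf X;\mathbf Y_{\mathbf r}|W,U),\qquad g(\mathbf r)=I(U;V|W,\mathbf Y_{\mathbf r}).
$$

Write $\mathbf0,\mathbf1,\mathbf3$ for constant state vectors. Let $b_t(r)$ be the value of $b$ when entry $t$ is $r$ and all other entries are 1. Let $\bar b(q)$ be the mean of $b$ when the entries are independent, equal to 3 with probability $q$ and to 0 otherwise. Put

$$
\Gamma=b(\mathbf1)-\bar b(\tfrac13),\qquad D=\max_t\,[b_t(3)-b_t(2)].
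$$

**Lemma 3.**

*(a) For each $t$, $\;b_t(3)-b_t(2)\le2[b_t(\star)-b_t(2)]+O(1)$.*

*(b) $b(\mathbf3)-b(\mathbf0)\le18^k(\Gamma+D)$.*

Let $\mathbf r$ be a state vector of receiver 1 with $j$ stars, and let $\mathbf r'$ be obtained by changing each $\star$ to 2. By (3),

$$
a(\mathbf r)-g(\mathbf r)=I(\mathbf X;\mathbf Y_{\mathbf r}|W)-b(\mathbf r)-I(U;V|W).
$$

The first term on the right drops by at most $jL$ when $\mathbf r$ is changed to $\mathbf r'$. Since $a(\mathbf r')-g(\mathbf r')\le a(\mathbf3)$,

$$
a(\mathbf r)-g(\mathbf r)\le jL+a(\mathbf3)-[b(\mathbf r)-b(\mathbf r')].
$$

Also $I(\mathbf X;\mathbf Y_2|W,V)\ge p^ka(\mathbf3)$. With $\omega=p^{-k}$, inequality (4) becomes

$$
E[b(\mathbf r)-b(\mathbf r')]\le k\big[(\delta+\omega c)L-R_1-\omega R_2\big]+O(1).\tag{8}
$$

Each difference on the left is nonnegative. Keeping only the vectors with one star and using Lemma 3(a), we see that the left side is at least $\frac12\delta(1-\delta)^{k-1}D-O(1)$.

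Next, (5) and monotonicity of $b$ give $k(R_1+R_2-cL)\le\bar b(p)-b(\mathbf1)+O(1)$. The state vectors that define $\bar b(p)$ and $\bar b(\frac13)$ can be coupled to differ with probability at most $k(p-\frac13)=18^{-k}$. By Lemma 3(b),

$$
\bar b(p)-b(\mathbf1)\le-\Gamma+18^{-k}[b(\mathbf3)-b(\mathbf0)]\le D.
$$

Combining this with (8), every point of $\mathcal M_k$ satisfies

$$
R_1+R_2-cL\le\frac{2}{\delta(1-\delta)^{k-1}}\big[(\delta+\omega c)L-R_1-\omega R_2\big]+O(1).\tag{9}
$$

The point $(\delta L,cL)$ violates (9) by $\delta L-O(1)$. The coefficients of $R_1$ and $R_2$ in (9) do not depend on $\gamma$. This proves Theorem 2.

### 3.4 Discussion

The sum rate exceeds $C_1$, so part of the second message must stay unresolved at receiver 1. Yet this part must not hide $U$ when a star occurs. Our inner code meets both requirements because it has $n+1$ dimensions. Receiver 1 sees $n$ of them in a block without stars, and any star supplies the last one. Receiver 2 collects only $3p$ dimensions per symbol on average, so it gains on receiver 1 only over long blocks.

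## 4 Fading Gaussian BC

A scalar channel has no spatial dimensions to count, but accumulated SNR can take their place. Repeating a symbol adds the SNRs of its copies. If the symbol is a very rare pulse, the information it delivers grows almost linearly with SNR and then saturates abruptly.

Let $T$ be a large integer and $\epsilon=e^{-T}$. From now on, asymptotic notation refers to $T\to\infty$ with absolute constants. All statements assume that $T$ exceeds an absolute constant $T_0$.

With $\delta_s$ denoting the unit mass at $s$, define

$$
\mu_1=\frac3\epsilon\,\delta_\epsilon+T^{-3}\big(\delta_1+\delta_2+\delta_{T^6}\big),\qquad \mu_2=\frac1\epsilon\,\delta_\epsilon+\delta_{T^2}.
$$

Given $k$, choose an integer $n\ge ke^{6T^4}$ and put $\theta=T/n$. The fading distributions are

$$
\Pr[S_i=s]=\theta\,\mu_i(\{s\})\quad\text{for }s>0,\tag{10}
$$

with the remaining probability at $s=0$.

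In $n$ symbols, the weak states of receiver 1 add up to an SNR very close to $3T$. We place the threshold of the pulse just above this value. Its threshold $h$, amplitude $A$, probability $\rho$ and power $\mathcal E$ are

$$
h=3T+\tfrac12,\qquad A^2=T^3,\qquad \rho=e^{-hA^2},\qquad \mathcal E=\rho A^2\ge e^{-4T^4}.
$$

User 1 will have a Gaussian layer of power $P_0=T^{-6}$. Define

$$
G_i(Q)=\langle\mu_i,\log(1+sQ)\rangle,\qquad \omega=\frac{G_1'(P_0)}{G_2'(P_0)},\qquad \Phi=G_1-\omega G_2,
$$

$$
\beta(s)=\mu_1((s,\infty))-\omega\,\mu_2((s,\infty)).
$$

Thus $C_i=\theta G_i(P)$. Up to the factor $\theta$, the function $\beta$ is the weighted difference of complementary CDFs used in [1].

**Lemma 4.**

*(a) $\omega=T/2+o(1)$. Moreover, $\beta\le-1$ on $(0,T^2)$, $\beta=T^{-3}$ on $[T^2,T^6)$, and $\beta=0$ afterwards.*

*(b) $\Phi$ attains its maximum over $[0,\infty)$ at $P_0$, and $\Phi(P_0)\ge T^{-3}/6$.*

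*(c) There is a power $P\in[10,T]$, depending only on $T$, such that*

$$
G_1(P_0)+G_2(P)-G_2(P_0)=G_1(P)+\frac{\mathcal E}{4T}.\tag{11}
$$

We fix this $P$. If receiver 1 could cancel the signal of user 2 for free, Gaussian superposition would achieve

$$
R_1^*=\theta G_1(P_0),\qquad R_2^*=\theta[G_2(P)-G_2(P_0)].
$$

By (11), $R_1^*+R_2^*$ slightly exceeds $C_1$, so receiver 1 cannot decode both messages. For any rate pair, define the *loss* and the *excess*

$$
\Lambda=\frac{R_1^*+\omega R_2^*-R_1-\omega R_2}{\theta},\qquad \Xi=\frac{R_1+R_2-C_1}{\theta}.
$$

We will show that in $\mathcal M_k$ the excess is at most a polynomial multiple of the loss, up to a negligible term. Repetition makes the ratio exponential.

### 4.1 Fading Gaussian BC: Outer Bound for Marton's Region

Take $k$-letter auxiliaries as in Lemma 1. Let $\tau$ be uniform on $\{1,\dots,k\}$ and independent of everything else. Put $X=X_\tau$ and $\tilde W=(W,\tau)$, and define

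$$
a(s)=I(X;Y^{(s)}|\tilde W,V),\qquad b(s)=I(X;Y^{(s)}|\tilde W,U),\qquad g(s)=I(U;V|\tilde W,Y^{(s)}).
$$

Let $m_V=a'$ and $m_U=b'$ be the corresponding MMSE functions.

**Reduction to one letter.** For either receiver, any given $k-1$ states are all zero with probability at least $\pi_0:=1-4k\theta e^T\ge\frac12$. Therefore

$$
\pi_0\langle\mu_i,a\rangle\le\frac{I(\mathbf X;\mathbf Y_i|W,V)}{k\theta}\le\langle\mu_i,a\rangle.
$$

The upper bound holds because the channel is memoryless. The lower bound keeps only the state vectors with one nonzero entry. The same bounds hold with $(U,b)$ in place of $(V,a)$. In the same way,

$$
\frac{I(U;V|W,\mathbf Y_1)}{k\theta}\ge\tfrac12T^{-3}[g(1)+g(2)].
$$

Both $\langle\mu_i,a\rangle$ and $\langle\mu_i,b\rangle$ are at most $G_i(P)\le4T$. By the choice of $n$, we have $4T\omega(1-\pi_0)\le\zeta:=e^{-5T^4}$. Define the deficit

$$
d=\Phi(P_0)-\langle\mu_1-\omega\mu_2,a\rangle.
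$$

Then (4) and (5) give

$$
d+\tfrac12T^{-3}[g(1)+g(2)]\le\Lambda+\zeta\tag{12}
$$

and $\Xi\le\langle\mu_2-\mu_1,b\rangle+\zeta$.

Since $b$ is concave and $b(0)=0$, we have $b(2)\le2b(\epsilon)/\epsilon$. Hence $\langle\mu_2-\mu_1,b\rangle\le b(T^2)-b(2)$, and so

$$
\Xi\le T^2m_U(2)+\zeta.\tag{13}
$$

It remains to bound $m_U(2)$ by the left side of (12).

**Two estimates.** The first says that a small deficit forces nearly linear estimation, with a nontrivial error, when $V$ is known.

**Lemma 5.** *Let $\alpha=m_V(1)/(1+m_V(1))$. Then $0\le\alpha-m_V(2)\le d$. If $d\le T^{-3}/12$, then $\alpha\ge T^{-6}/24$.*

The second turns approximate conditional independence into an identity between estimators. Let $\hat X_s$, $\hat X_s^U$ and $\hat X_s^V$ be the conditional means of $X$ given $(\tilde W,Y^{(s)})$, $(\tilde W,U,Y^{(s)})$ and $(\tilde W,V,Y^{(s)})$. Put

$$
\Delta_s=X-\hat X_s^U-\hat X_s^V+\hat X_s.
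$$

**Lemma 6.** *For every $s>0$ and every integer $\nu\ge2$,*

$$
s\,E|\Delta_s|^2\le2800\,\nu^{10}g(s)+e^{1-\nu}.
$$

The constants do not depend on the distribution of $(\tilde W,U,V,X)$.

**Comparing two states.** Dirty paper coding [21] can make $g$ vanish at one SNR. This is why receiver 1 has both of the states 1 and 2.

Let $O_1=X+Z'$ and $O_2=X+Z''$, with independent unit noises. Take $Y^{(1)}=O_1$ and $Y^{(2)}=(O_1+O_2)/\sqrt2$. The latter is a sufficient statistic for $(O_1,O_2)$. The linear update

$$
\tilde X=(1-\alpha)\hat X_1^V+\alpha O_2
$$

has mean square error $\alpha$. By orthogonality and Lemma 5,

$$
E|\hat X_2^V-\tilde X|^2=\alpha-m_V(2)\le d.
$$

The definition of $\tilde X$ gives $\alpha X=\alpha O_2+(X-\tilde X)-(1-\alpha)(X-\hat X_1^V)$. Substituting $X-\hat X_s^V=\Delta_s+\hat X_s^U-\hat X_s$ for $s=1,2$, we obtain

$$
\begin{aligned}
\alpha X={}&\Big[\alpha O_2+(\hat X_2^U-\hat X_2)-(1-\alpha)(\hat X_1^U-\hat X_1)\Big]\\
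&+\Delta_2-(1-\alpha)\Delta_1+(\hat X_2^V-\tilde X).
\end{aligned}
$$

The bracket is a function of $(\tilde W,U,O_1,O_2)$, so its mean square distance from $\alpha X$ is at least $\alpha^2m_U(2)$. Therefore

$$
\alpha^2m_U(2)\le3\big(E|\Delta_1|^2+E|\Delta_2|^2+d\big).\tag{14}
$$

If $d\le T^{-3}/12$, we apply Lemma 5, and Lemma 6 with $\nu=5T^4$, to (14). This gives

$$
m_U(2)\le O(T^{52})\,[g(1)+g(2)]+O(T^{12})\,(d+\zeta).
$$

If $d>T^{-3}/12$, the same bound holds because $m_U(2)\le\frac12\le6T^3d$. By (12) and (13),

$$
\Xi\le O(T^{57})(\Lambda+\zeta)+O(T^{14})\zeta,\qquad\text{where }\Lambda+\zeta\ge0.
$$

This yields the following linear inequality, which passes to the closed convex hull.

**Theorem 3.** *On the channel (10), every rate pair in $\mathcal M_k$ satisfies*

$$
\Xi\le T^{58}\big(\Lambda+2e^{-5T^4}\big).
$$

### 4.2 Fading Gaussian BC: Achievability

Put $P'=P-\mathcal E$. Over a block of $n$ symbols, send

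$$
X_t=W_t+AV+U_t,\qquad t=1,\dots,n.
$$

Here $W_t\sim\mathcal{CN}(0,P'-P_0)$, $U_t\sim\mathcal{CN}(0,P_0)$ and $V\sim\mathrm{Bernoulli}(\rho)$ are independent. The single bit $V$ is the same throughout the block. Each input has power $P$.

Let $j(\sigma)=I(V;\sqrt\sigma AV+Z)$. The next lemma gives the parts of the approximation $j(\sigma)\approx\mathcal E\min(\sigma,h)$ that we need.

**Lemma 7.**

*(a) $0\le j'\le\mathcal E$ and $h\mathcal E\le H(V)\le4T\mathcal E$.*

*(b) If $\sigma\ge h+\frac14$, then $H(V)-j(\sigma)\le e^{-T}\mathcal E$.*

*(c) If $\sigma\le7T/5$, then $\mathcal E\sigma-j(\sigma)\le e^{-T}\mathcal E$.*

Suppose receiver $i$ treats a Gaussian input component of power $Q$ as noise. Combining the $n$ copies of the pulse gives the SNR and mutual information

$$
\Sigma_i(Q)=\sum_{t=1}^n\frac{S_{it}}{1+S_{it}Q},\qquad J_i(Q)=E\,j(\Sigma_i(Q)).
$$

Since $n\theta=T$, the chain rule gives

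$$
I(\mathbf X;\mathbf Y_i)=TG_i(P')+J_i(P'),\qquad I(\mathbf X;\mathbf Y_i|W)=TG_i(P_0)+J_i(P_0).
$$

Also $I(V;\mathbf Y_i|W)=J_i(P_0)$ and $I(V;\mathbf Y_i|W,U)=J_i(0)$. Hence

$$
\begin{aligned}
I(U;\mathbf Y_1|W)&=TG_1(P_0)+J_1(P_0)-J_1(0),\\
I(W;\mathbf Y_i)+I(V;\mathbf Y_2|W)&=T[G_i(P')-G_i(P_0)]+J_i(P')-J_i(P_0)+J_2(P_0).
\end{aligned}\tag{15}
$$

**Lemma 8.** *With $\eta=e^{-T/3}$:*

*(a) $J_1(0)-J_1(P_0)\le\eta\mathcal E$.*

*(b) $TG_2(P')+J_2(P')\ge TG_2(P)-\eta\mathcal E$.*

*(c) $TG_1(P')+J_1(P')-J_1(P_0)\ge TG_1(P)-(3T+\frac18)\mathcal E$.*

*(d) $J_2(P_0)\ge(3T+\frac38)\mathcal E$.*

Part (a) says that the pulse hardly interferes with $U$. It makes the first line of (15) at least $nR_1^*-\eta\mathcal E$.

Part (b) says that the power of the pulse is not wasted. It makes the second line of (15), for $i=2$, at least $nR_2^*-\eta\mathcal E$.

For $i=1$, parts (c) and (d) and equation (11) bound the second line below by

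$$
T[G_1(P)-G_1(P_0)]+\mathcal E/4=nR_2^*.
$$

Applying (2), we obtain the following.

**Theorem 4.** *On the channel (10), the pair*

$$
\big(R_1^*-e^{-T/3}\mathcal E/n,\;\;R_2^*-e^{-T/3}\mathcal E/n\big)
$$

*belongs to $\mathcal M_n$, and hence to $\mathcal C$.*

## 5 Fading Gaussian BC: A Strict Gap Result

The pair in Theorem 4 has

$$
\Lambda=\frac{(1+\omega)e^{-T/3}\mathcal E}{T}\le e^{-T/3}\mathcal E,\qquad \Xi=\frac{\mathcal E}{4T}-\frac{2e^{-T/3}\mathcal E}{T}\ge\frac{\mathcal E}{5T}.
$$

Since $\mathcal E\ge e^{-4T^4}$, it satisfies

$$
T^{58}\big(\Lambda+2e^{-5T^4}\big)\le T^{58}\big(e^{-T/3}+2e^{-T^4}\big)\mathcal E<\frac{\mathcal E}{5T}\le\Xi.
$$

By Theorem 3, this pair is not in $\mathcal M_k$. We have proved the main result.

**Theorem 5.** *There is an absolute constant $T_0$ with the following property. For every integer $T>T_0$ there is a power $P\in[10,T]$ such that, for all integers $k\ge1$ and $n\ge ke^{6T^4}$, the single-antenna fading Gaussian BC (10) satisfies*

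$$
\mathcal M_k\subsetneq\mathcal C.
$$

The power and the state values can be fixed once and for all. Only the probability of a nonzero state depends on $k$.

The gap does not rely on discrete fading or on the exact tuning (11). Suppose each $S_i$ is replaced by $S_i'$, with $E|S_i-S_i'|\le\kappa$ under some coupling. Each term of (1) that involves an output has the form $I(\mathbf X;\mathbf Y_i|F)-I(\mathbf X;\mathbf Y_i|F,F')$. By (6), its derivative with respect to the state at time $t$ lies in $[0,E|X_t|^2]$. So the term changes by at most $P\kappa$ per symbol.

It follows that $\mathcal M_k$ and $\mathcal M_n$ each move by at most $3P\kappa$ per coordinate. The strict inclusion therefore holds on an open set of fading distributions in the Wasserstein-1 metric. This set contains distributions with smooth positive densities on $(0,\infty)$.

## 6 Conclusion

With state information at the receivers only, the capacity region of the scalar fading Gaussian BC is not given by Marton's region, or by its extension to any fixed number of letters. Coding across independent fades can achieve rates that no choice of single-letter auxiliaries reaches. With three antennas, the loss is unbounded even for isotropic fading.

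We have not determined the capacity region. The scalar gap that we prove is extremely small, and by [1] it can never exceed a constant. Our channels also depend on $k$. It remains open how large the scalar gap can be, and whether one channel can defeat all $k$ at once.

## Appendix: Proofs

### Proof of Lemma 1

If $I(U;V|W)=\infty$, no pair satisfies (1). Write $\mathbf X$ as a function of $(W,U,V)$ and an independent variable, and append that variable to $W$. This leaves $I(U;V|W)$ unchanged and decreases none of the other terms in (1).

Expanding $I(U;V,\mathbf Y|W)$ in two ways, and using $I(U;\mathbf Y|W,V)=I(\mathbf X;\mathbf Y|W,V)$, gives (3).

For (4), take $i=2$ in the sum rate bound and add $\omega-1$ times the bound on $R_2$. Then apply (3) and

$$
I(W,V;\mathbf Y_2)\le kC_2-I(\mathbf X;\mathbf Y_2|W,V).
$$

For (5), exchange the users in (4), set $\omega=1$, and drop the last term. ∎

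### Proof of Lemma 2

After subtracting $W$ and rescaling, the receiver has $n+1$ outputs of the form $BV+\text{noise}$. The matrix $B$ is square and has bounded norm. Each noise variance is at most 2.

The determinant of $B$ is a real-analytic function of $(\Theta_1,\dots,\Theta_n)$ on a compact connected manifold. It is not identically zero, since it is a Vandermonde determinant when every $\Theta_t=I_3$. Hence $\log|\det B|$ is integrable.

Given the matrices, inverting $B$ estimates $V$ with mean square error $O(|\det B|^{-2})$. Rounding leaves an integer error vector with second moment $O(1+|\det B|^{-2})$. Its entropy is $O(\log(2+|\det B|^{-2}))$, which has finite mean. ∎

### Proof of Lemma 3

For side information $F$ and a matrix $K\succeq0$, let $\phi(K)=I(X;K^{1/2}X+Z|F)$. Independent Gaussian observations combine by adding their matrices $K$. So $\phi$ is monotone, and conditional independence of the observations given $X$ implies submodularity:

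$$
\phi(K+J+J')+\phi(K)\le\phi(K+J)+\phi(K+J'),\qquad J,J'\succeq0.\tag{16}
$$

In dimension three, (6) also gives $\phi(\lambda K)\le\phi(K)+3\log\lambda$ for $\lambda\ge1$.

**(a)** Take $X=X_t$, and let $F$ consist of $W$, $U$ and the state-1 outputs at the other times. Let $q_1,q_2,q_3$ be the rows of $\Theta_t$. With $\sin\vartheta=\gamma^{-1/2}$, let $\Theta'$ have rows

$$
q_1'=q_1\cos\vartheta+q_3\sin\vartheta,\qquad q_2,\qquad -q_1\sin\vartheta+q_3\cos\vartheta.
$$

Then $\Theta'$ is also Haar. Let $K_r$ and $K_r'$ be the matrices of state $r$ under $\Theta_t$ and $\Theta'$. Put $J=\gamma^{w+2}q_1^*q_1$ and $J'=\gamma^{w+2}(q_1')^*q_1'$.

Using $|x+y|^2\le2|x|^2+2|y|^2$, we get $K_2\preceq4K_2'$. The identity $q_3=\gamma^{1/2}(q_1'-q_1\cos\vartheta)$ gives $\gamma^{w+1}q_3^*q_3\preceq2(J+J')$. Therefore

$$
K_3\preceq2(K_2+J+J'),\qquad K_2+J\preceq2K_\star,\qquad K_2+J'\preceq5K_\star'.
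$$

By (16), $\phi(K_3)+\phi(K_2)\le\phi(K_\star)+\phi(K_\star')+O(1)$. Averaging over $\Theta_t$ gives $b_t(3)+b_t(2)\le2b_t(\star)+O(1)$, which is the claim.

**(b)** Fix all states except the one at time $t$. Let $d_1,d_2,d_3$ be the increments of $b$ as that state goes from 0 to 3. Submodularity and exchangeability of the rows of $\Theta_t$ give $d_1\ge d_2\ge d_3\ge0$.

Replace state 1 at time $t$ by a random state, equal to 3 with probability $\frac13$ and to 0 otherwise. This lowers the mean of $b$ by

$$
\tfrac13(2d_1-d_2-d_3)\ge\tfrac13(d_1-d_3)\ge0.
$$

Starting from $\mathbf1$ and making all $k$ replacements, in any order, lowers the mean by $\Gamma$. In particular $\Gamma\ge0$.

Now fix any pattern of zeros and ones at the times other than $t$. Make the replacements first at its zeros and next at $t$. The pattern is present at that step with probability at least $(2/3)^{k-1}$. So for every such pattern,

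$$
d_1\le d_3+3^k\Gamma.\tag{17}
$$

Let $B=D+3^k\Gamma$. Let $h_t=b(\mathbf3)-b(1,\dots,1,0,\dots,0)$, where the vector has $t$ ones.

For the all-ones pattern, (17) gives $d_1\le B$. By submodularity,

$$
h_k\le\sum_t[b_t(3)-b_t(1)]\le2kB.
$$

For the pattern with ones before $t$ and zeros after $t$, we have $d_1=h_{t-1}-h_t$ and $d_3\le h_t$. Then (17) gives $h_{t-1}+B\le2(h_t+B)$. Hence $h_0\le2^k(2k+1)B\le18^k(D+\Gamma)$. ∎

### Proof of Lemma 4

**(a)** We have $G_1'(P_0)=T^3/2+O(1)$ and $G_2'(P_0)=T^2+O(1)$. This gives $\omega$. The claims about $\beta$ follow from the definitions, since $\omega\ge3$.

**(b)** Write $\Phi(Q)=\int_0^\infty\beta(s)\frac{Q}{1+sQ}\,ds$. Then

$$
(1+T^2Q)^2\,\Phi'(Q)=\int_0^\infty\beta(s)\Big(\frac{1+T^2Q}{1+sQ}\Big)^2ds.
$$

By the sign pattern of $\beta$, this is decreasing in $Q$. It vanishes at $P_0$, so $P_0$ is the maximizer.

Let $f(x)=\log(1+x)-x/(1+x)$. Then $0\le f(x)\le x^2/2$ and $f(1)>0.19$. Since $\Phi'(P_0)=0$,

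$$
\Phi(P_0)=\langle\mu_1-\omega\mu_2,f(sP_0)\rangle\ge0.19\,T^{-3}-O(T^{-7})\ge T^{-3}/6.
$$

**(c)** We have

$$
(G_1-G_2)(Q)=\frac2\epsilon\log(1+\epsilon Q)+T^{-3}\log\big[(1+Q)(1+2Q)(1+T^6Q)\big]-\log(1+T^2Q).
$$

As $T\to\infty$, this tends to $0$ at $Q=P_0$, to $-\infty$ at $Q=10$, and to $+\infty$ at $Q=T$. Since $\mathcal E\to0$, the intermediate value theorem gives (11). ∎

### Proof of Lemma 5

Let $m=m_V$ and $m_Q(s)=Q/(1+sQ)$. For $s<t$, an observation at SNR $t$ is equivalent to independent observations at SNRs $s$ and $t-s$. Updating the first estimate linearly gives

$$
m(t)\le\frac{m(s)}{1+(t-s)m(s)}.
$$

In particular, $m(2)\le\alpha$. If $Q(s)\ge0$ is defined by $m(s)=m_{Q(s)}(s)$, the same inequality says that $Q(s)$ is nonincreasing.

Put $Q=Q(T^2)$. Then $m\ge m_Q$ below $T^2$, and $m\le m_Q$ above it. Since $\langle\mu_1-\omega\mu_2,a\rangle=\int\beta m\,ds$, Lemma 4 gives

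$$
d=\Phi(P_0)-\Phi(Q)+\int_0^\infty|\beta|\,|m-m_Q|\,ds\ge\int_0^1(m-m_Q)\,ds.
$$

On $(0,1)$ we have $m-m_Q\ge m_{Q(1)}-m_Q$, and the right side is nonincreasing in $s$. Thus $d\ge m(1)-m_Q(1)\ge0$.

The map $x\mapsto x/(1+x)$ is 1-Lipschitz. It sends $m(1)$ to $\alpha$ and $m_Q(1)$ to $m_Q(2)$. Hence $\alpha-m(2)\le\alpha-m_Q(2)\le d$.

Finally, if $d\le T^{-3}/12$, then

$$
T^{-3}/12\le\Phi(P_0)-d=\int\beta m\,ds\le T^3m(1).
$$

Since $m(1)\le1$, we get $\alpha\ge m(1)/2\ge T^{-6}/24$. ∎

### Proof of Lemma 6

We identify $\Delta_s$ with the gradient of an information density. We then interpolate between the size of that density and its higher derivatives.

Write $Y=Y^{(s)}$. For $F\in\{\emptyset,U,V,UV\}$, let $p_F$ be the conditional density of $Y$ given $(\tilde W,F)$. Each $p_F$ is a smooth positive Gaussian mixture. Define

$$
\iota=\log\frac{dP_{UV|\tilde W}}{d(P_{U|\tilde W}\times P_{V|\tilde W})}(U,V)+\log\frac{p_{UV}(Y)\,p_\emptyset(Y)}{p_U(Y)\,p_V(Y)}.
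$$

This is the information density of $U$ and $V$ given $(\tilde W,Y)$. So $E\iota=g(s)$ and $Ee^{-\iota}\le1$.

Let $\psi=\exp(\sqrt{-1}\,\iota)-1$. For real $x$ we have $\min(x^2,4)\le4(x-1+e^{-x})$. Hence

$$
E|\psi|^2\le4g(s).\tag{18}
$$

*Derivatives.* Write $Z=(\xi+\sqrt{-1}\,\xi')/\sqrt2$ with $\xi,\xi'$ standard normal. Let $\partial$ denote differentiation in $\xi$, with $(\tilde W,U,V,\xi')$ fixed. For real $u$,

$$
\log p_F(Y+u/\sqrt2)=\log p_F(Y)-\frac{u^2}2+\log E\big[e^{-u\xi}\,\big|\,\tilde W,F,Y\big].
$$

The terms $u^2/2$ cancel in $\iota$. So $\partial^\ell\iota$ is a signed sum of four conditional cumulants of $\xi$ of order $\ell$. For $\ell=1$, substituting $\xi=\sqrt2\operatorname{Re}(Y-\sqrt sX)$ gives

$$
|\partial\psi|=|\partial\iota|=\sqrt{2s}\,|\operatorname{Re}\Delta_s|.\tag{19}
$$

In the moment–cumulant formula of order $\ell$, the absolute values of the coefficients sum to at most $\ell^\ell$. Each conditional cumulant is therefore at most $\ell^\ell E[|\xi|^\ell\,|\,\tilde W,F,Y]$ in absolute value. Since $E\xi^{2\nu}\le\nu^\nu$, Jensen's inequality gives

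$$
\|\partial^\ell\iota\|_{2\nu/\ell}\le4\ell^\ell\nu^{\ell/2}\le(4\nu^{3/2})^\ell,\qquad1\le\ell\le\nu.
$$

By Faà di Bruno's formula, $|\partial^\nu\psi|$ is at most the sum of $\prod_B|\partial^{|B|}\iota|$ over the partitions of $\{1,\dots,\nu\}$ into blocks $B$. There are at most $\nu^\nu$ partitions. Hölder's inequality yields

$$
\|\partial^\nu\psi\|_2\le(4\nu^{5/2})^\nu.\tag{20}
$$

*Interpolation.* All derivatives of $\psi$ are square integrable. With the other variables fixed, expand $\psi$ in orthonormal Hermite polynomials of $\xi$, with coefficients $c_\ell$. Then

$$
E|\partial^\nu\psi|^2=\sum_\ell\ell(\ell-1)\cdots(\ell-\nu+1)\,E|c_\ell|^2,
$$

and similarly for orders 0 and 1. For any $M>0$, splitting the sum for order 1 at $\ell=M+\nu$ gives

$$
E|\partial\psi|^2\le(M+\nu)\,E|\psi|^2+M^{-(\nu-1)}E|\partial^\nu\psi|^2.
$$

Take $M=e\,(4\nu^{5/2})^4$, so that $M+\nu\le700\nu^{10}$. Using (18)–(20) and $2\nu\le4(\nu-1)$,

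$$
2s\,E(\operatorname{Re}\Delta_s)^2\le2800\,\nu^{10}g(s)+e^{1-\nu}.
$$

Differentiating in $\xi'$ gives the same bound for the imaginary part. Averaging the two bounds proves the lemma. ∎

### Proof of Lemma 7

**(a)** The bound on $j'$ follows from (6). The entropy bounds follow from $\rho\log(1/\rho)\le H(V)\le\rho\log(1/\rho)+\rho$.

For the other parts, let $P_v$ be the output law given $V=v$, and let $\lambda=dP_1/dP_0$. Then $E_0\lambda^u=\exp(u(u-1)\sigma A^2)$.

**(b)** For $0<u<1$ we have $\log(1+x)\le x^u/u$. Applying this with exponents $u$ and $1-u$,

$$
\begin{aligned}
H(V)-j(\sigma)&=\rho E_1\log\Big(1+\frac{1-\rho}{\rho\lambda}\Big)+(1-\rho)E_0\log\Big(1+\frac{\rho\lambda}{1-\rho}\Big)\\
&\le\frac{\rho^{1-u}E_0\lambda^{1-u}}{u(1-u)}=\frac{\rho}{u(1-u)}\exp\big(-uA^2[(1-u)\sigma-h]\big).
\end{aligned}
$$

By monotonicity it suffices to take $\sigma=h+\frac14$. With $u=1/(32T)$, the square bracket is at least $\frac18$. The bound is then at most $64T\rho\,e^{-T^2/256}\le e^{-T}\mathcal E$.

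**(c)** Let $\bar P=(1-\rho)P_0+\rho P_1$. Then

$$
\mathcal E\sigma-j(\sigma)=D(\bar P\|P_0)\le\chi^2(\bar P\|P_0)\le\rho^2e^{2\sigma A^2}=\rho\,e^{(2\sigma-h)A^2}.
$$

For $\sigma\le7T/5$, this is at most $e^{-T}\mathcal E$. ∎

### Proof of Lemma 8

For receiver $i$, let $D_i$ be $\epsilon$ times the number of states in the block that equal $\epsilon$. Let $K_i$ be the number of states that are at least 1. Then

$$
ED_1=3T,\qquad ED_2=T,\qquad EK_1=3T^{-2},\qquad EK_2=T.
$$

Since $\operatorname{Var}D_i\le3T\epsilon$, Chebyshev's inequality gives $\Pr[|D_i-ED_i|>\frac18]\le192Te^{-T}$. For the binomial variable $K_2$,

$$
\Pr[K_2=0]\le e^{-T},\qquad \Pr[K_2>3T]\le e^{-3T}Ee^{K_2}\le e^{-T}.
$$

If $K_1=0$, then for $0\le Q\le Q'\le T$, Lemma 7(a) gives

$$
j(\Sigma_1(Q))-j(\Sigma_1(Q'))\le\epsilon TD_1\mathcal E.\tag{21}
$$

On any event, this difference is at most $H(V)\le4T\mathcal E$.

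**(a)** When $K_1=0$, use (21). When $K_1\ge1$ and $D_1\ge3T-\frac18$,

$$
\Sigma_1(P_0)\ge\frac{D_1+1}{1+P_0}\ge h+\tfrac14,
$$

so Lemma 7(b) bounds the difference by $e^{-T}\mathcal E$. The remaining event has probability $O(Te^{-T})$. The total is $O(T^2e^{-T})\mathcal E\le\eta\mathcal E$.

**(b)** Concavity of $G_i$ gives

$$
T[G_i(P)-G_i(P')]\le\mathcal E\,E\Sigma_i(P').\tag{22}
$$

So it suffices to bound $E[\mathcal E\Sigma-j(\Sigma)]$ for $\Sigma=\Sigma_2(P')$. Since $P'\ge9$, we have $\Sigma\le D_2+K_2/9$. Hence $\Sigma\le7T/5$ outside an event of probability $O(Te^{-T})$, and $E\Sigma^2=O(T^2)$. Lemma 7(c) and the Cauchy–Schwarz inequality give the bound $O(T^{3/2}e^{-T/2})\mathcal E\le\eta\mathcal E$.

**(c)** We have $E\Sigma_1(P')\le3T+T^{-2}$. By (21) and $\Pr[K_1\ge1]\le3T^{-2}$,

$$
J_1(P_0)-J_1(P')\le(3T^2e^{-T}+12/T)\,\mathcal E.
$$

Now apply (22).

**(d)** If $K_2\ge1$, then $\Sigma_2(P_0)\ge T^2/2\ge h+\frac14$. By Lemma 7,

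$$
J_2(P_0)\ge(1-e^{-T})(h-e^{-T})\,\mathcal E\ge(3T+\tfrac38)\,\mathcal E.\qquad∎
$$
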